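\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{teor}[lemma]{\bf Theorem}
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{cor}[lemma]{\bf Corollary}
\newtheorem{problem}[lemma]{\bf Problem}
\DeclareMathOperator{\Tr}{Tr}

\title[]{Effective finiteness for profinite groups with the Magnus Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
A group has the Magnus Property (MP) if each element is determined by its normal closure up to conjugation and inversion. Marion and Zalesskii proved that finitely generated profinite MP groups are finite, and asked whether the order is bounded in terms of the number $d$ of generators. We give an explicit bound. For metabelian groups we show that the largest order is $2^{\Theta(d^3)}$. We also prove that a profinite MP group is a split extension of a nilpotent group of class at most $2$ by a pronilpotent group, and that it is locally finite if it is solvable or has finite abelianization. Finally we construct a non-metabelian finite $2$-group in which elements with equal normal closures are conjugate. This answers Problem 12.15 of the Kourovka Notebook in the negative.
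\end{abstract}

\maketitle

\section{Introduction}

For an element $x$ of a group $G$, write $x^G$ for its conjugacy class and $\langle x\rangle^G$ for its normal closure, and call $x$ a \textit{normal generator} of $\langle x\rangle^G$. In a profinite group, normal closures and derived subgroups are understood to be closed, quotients are taken by closed normal subgroups, and $d$-generated means topologically generated by $d$ elements. A group is locally finite if each of its finite subsets lies in a finite subgroup.

One says that $G$ has the \textit{Magnus Property} (MP) if $\langle x\rangle^G=\langle y\rangle^G$ forces $y\in x^G\cup (x^{-1})^G$, and the \textit{Strong Magnus Property} (SMP) if it forces $y\in x^G$. The name comes from the theorem of Magnus \cite{Magnus30} that free groups are MP.

Finite MP groups were studied by Garonzi and Marion in \cite{GM}. They classified the primitive ones, deduced that a finite MP group has Fitting height at most $2$, and asked whether the derived length is bounded. Marion and Zalesskii \cite{MZ} treated profinite MP groups. They showed that such a group is prosolvable, involves only the primes $2$, $3$, $5$, $7$, and has pronilpotent second derived subgroup. Using the theorem of Jaikin-Zapirain and Nikolov \cite{JN} that an infinite profinite group has uncountably many conjugacy classes, they proved that a finitely generated profinite MP group is finite \cite[Theorem 1.6]{MZ}. They asked whether all profinite MP groups are locally finite \cite[Problem 1.7]{MZ}, and whether the order of a finite MP group is bounded in terms of its number of generators \cite[Problem 1.8]{MZ}.

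Our main aim is to make the finiteness theorem effective, which settles the second question. We answer the first question only in part. We begin with a structure theorem that reduces both questions to pro-$2$ and pro-$3$ groups.

\begin{teor}\label{t:structure}
Let $G$ be a profinite MP group and let $R$ be the smallest closed normal subgroup of $G$ with pronilpotent quotient.
\begin{enumerate}[(i)]
\item $R$ is nilpotent of class at most $2$, and its Sylow $3$- and $5$-subgroups are abelian.
\item The Sylow $5$- and $7$-subgroups of $G$ lie in $R$ and have exponent dividing $5$ and $7$ respectively.
\item $G=R\rtimes(S\times T)$, where $S$ is a pro-$2$ MP group and $T$ is a pro-$3$ MP group.
\end{enumerate}
\end{teor}

The bound on the class is attained. Let $E$ be the nonabelian group of order $7^3$ and exponent $7$, and let $C_3$ act on $E$ so that a generator induces squaring on $E/Z(E)$. Since $\pm\{1,2,4\}=\mathbb{F}_7^*$, the Frobenius group $E\rtimes C_3$ is MP, and here $R=E$.

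The next result shows that a solvable normal subgroup is never an obstruction to local finiteness.

\begin{teor}\label{t:lf}
Let $G$ be a profinite MP group.
\begin{enumerate}[(i)]
\item If $N$ is a solvable closed normal subgroup of $G$ and $G/N$ is locally finite, then $G$ is locally finite.
\item If $G$ is solvable of derived length $\ell$, then $G$ is locally finite and its exponent divides $35\cdot 12^{2^\ell-1}$.
\end{enumerate}
\end{teor}

\begin{cor}\label{c:reduction}
A profinite MP group is locally finite if and only if its maximal pro-$2$ and pro-$3$ quotients are locally finite.
\end{cor}

We come to the main theorem. Define $\tau(0)=2$ and $\tau(d+1)=100^{\tau(d)}$.

\begin{teor}\label{t:main}
Let $G$ be a profinite MP group and let $d\geq 1$.
\begin{enumerate}[(i)]
\item If $G$ is $d$-generated, then $|G|\leq\tau(d+2)$.
\item If $G/G'$ is $d$-generated, then $G$ has an open normal subgroup of index at most $6^{\tau(d)}$ which is nilpotent of class at most $2$. In particular $G$ is locally finite.
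\end{enumerate}
\end{teor}

The existence of some bound in (i) can also be deduced from \cite[Theorems 1.5 and 1.6]{MZ} by K\"onig's lemma, but that argument gives no value. Our proof uses neither \cite[Theorem 1.6]{MZ}, nor \cite{JN}, nor the solution of the restricted Burnside problem. The group in (ii) need not be finite: the extension of $C_3^{\mathbb{N}}$ by the inversion automorphism is MP and has abelianization $C_2$.

When the derived length is bounded we obtain a much smaller bound, which has the right order of growth for metabelian groups.

\begin{teor}\label{t:poly}
A $d$-generated profinite MP group of derived length at most $\ell$, where $d,\ell\geq1$, satisfies
$$\log_2|G|\leq (6d)^{2^\ell-1}.$$
The largest order $f(d)$ of a finite $d$-generated metabelian MP group satisfies
$$3^{(d^3+5d)/6}\leq f(d)\leq 2^{216d^3}.$$
\end{teor}

Finite SMP groups also appear in character theory, as the CM-groups of Zhmud; see the account of Burkett and Lewis \cite{BL}. As reported there, Zhmud conjectured that finite SMP $2$-groups are metabelian, and this question is Problem 12.15 in \cite{Kourovka}. By Theorems \ref{t:structure} and \ref{t:lf}, the conjecture would imply that all profinite SMP groups are locally finite. However, it is false. We are not aware of an earlier counterexample.

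\begin{teor}\label{t:example}
There is an SMP group of order $2^{25}$ and derived length $3$.
\end{teor}

We have not been able to decide whether every profinite MP group is locally finite, and we do not expect the bound $\tau(d+2)$ to be near the truth. Both matters lead to the following special case of the question of Garonzi and Marion.

\begin{problem}
Is the derived length of finite MP $2$-groups and $3$-groups bounded?
\end{problem}

By the theorems above, a positive answer would make every profinite MP group locally finite, and would bound $\log|G|$ in Theorem \ref{t:main}(i) by a polynomial in $d$.

The paper is organized as follows. Section \ref{s:structure} contains the proof of Theorem \ref{t:structure}, and Section \ref{s:lf} those of Theorem \ref{t:lf} and Corollary \ref{c:reduction}. Theorems \ref{t:main}, \ref{t:poly} and \ref{t:example} are proved in Sections \ref{s:main}, \ref{s:poly} and \ref{s:example} respectively.

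\section{The proof of Theorem \ref{t:structure}}\label{s:structure}

The following known results are used throughout the paper.
\begin{enumerate}[(a)]
\item Quotients of finite or profinite MP groups are MP (see \cite[Corollary 2.5]{KMP} and \cite[Theorem 1.2]{MZ}).
\item A finite MP group is solvable and its chief factors have order $2$, $3$, $4$, $5$, $7$ or $9$. If it is nilpotent, it is a $\{2,3\}$-group (see \cite{GM}).
\item If $G$ is a finite MP group, then $G/\Phi(G)$ is a subdirect product of copies of $C_2$, $C_3$, $S_3$, $A_4$, $\mathrm{AGL}(1,5)$, $C_7\rtimes C_3$, $\mathrm{AGL}(1,7)$ and $C_3^2\rtimes Q_8$ (see \cite{GM}). Consequently the quotient of $G$ by its Fitting subgroup $F(G)$ is nilpotent of exponent dividing $12$.
\end{enumerate}

In the lemmas of this section $G$ is a finite MP group with nilpotent residual $R$. By (c) we have $R\leq F(G)$. Fix a prime $p$ and a Hall $p'$-subgroup $K$ of $G$, and put
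$$P=[O_p(G),K].$$
By (c) the subgroup $KO_p(G)=KF(G)$ is normal in $G$. Hence so are $KP=O^p(KO_p(G))$ and $P=KP\cap O_p(G)$. As $G/KP$ is a $p$-group, $R\leq KP$. As elements of coprime orders commute in $G/R$, we also have $P\leq R$. Thus $P$ is the Sylow $p$-subgroup of $R$. By coprime action, $P=[P,K]$.

\begin{lemma}\label{l:fpf}
For every $h\in K$ the subgroup $[P,h]$ is normal in $G$, and $h$ acts fixed-point-freely on it.
\end{lemma}

\begin{proof}
Put $M=\langle h\rangle^G\cap P$ and let $z\in C_M(h)$. Then $h$ is a power of $hz$, so $h$ and $hz$ have the same normal closure. They therefore have the same order, and $z=1$. Thus $h$ acts fixed-point-freely on $M$, and $M=[M,h]\leq[P,h]\leq M$.
\end{proof}

For a $K$-module $V$ we write $K_V=K/C_K(V)$.

\begin{lemma}\label{l:chief}
Let $V=X/Y$ be a chief factor of $G$ with $X\leq P$. Then the Sylow $p$-subgroups of $G$ centralize $V$, the group $K$ is irreducible on $V$, and each element of $K$ acts on $V$ trivially or fixed-point-freely. If $K_V\neq1$, then $(|V|,K_V)$ is one of
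$$(4,C_3),\quad (3,C_2),\quad (9,Q_8),\quad (5,C_4),\quad (7,C_3),\quad (7,C_6).$$
\end{lemma}

\begin{proof}
The group $G/C_G(V)$ is nilpotent by (c) and has no nontrivial normal $p$-subgroup. So it is a $p'$-group, which gives the first two assertions. Let $h\in K$. If the normal subgroup $[P,h]$ avoids $V$, then $h$ centralizes $V$. Otherwise $[P,h]$ covers $V$, and $h$ is fixed-point-free on $V$ by Lemma \ref{l:fpf} and coprime action.

Thus $K_V$ is semiregular on $V\setminus\{0\}$, and its only possible involution is $-1$. As $G/Y$ is MP, there is either one orbit on $V\setminus\{0\}$, or there are two orbits interchanged by $-1$. In the first case $|K_V|=|V|-1$. In the second case $-1\notin K_V$, so $|K_V|=(|V|-1)/2$ is odd. The list now follows from (b), since (c) excludes $K_V\cong C_8$.
\end{proof}

Let $L=\bigoplus_{i\geq1}L_i$, where $L_i=\gamma_i(P)/\gamma_i(P)^p\gamma_{i+1}(P)$. Commutation makes $L$ a Lie algebra over $\mathbb{F}_p$ generated by $L_1=P/\Phi(P)$. It is a semisimple $K$-module. By Lemma \ref{l:chief} and the Jordan--H\"older theorem, each of its irreducible submodules is $K$-isomorphic to a chief factor of $G$ below $P$. Since $P=[P,K]$, the module $L_1$ has no trivial constituent.

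\begin{lemma}\label{l:bracket}
Let $V\leq L_1$, $W\leq L_i$ and $U\leq[V,W]$ be irreducible $K$-submodules. Then $C_K(U)=C_K(V)\cap C_K(W)$. Moreover, no chief factor of $G$ below $P$ is central.
\end{lemma}

\begin{proof}
Let $h\in K$. The images of the subgroups $[P,h]\cap\gamma_i(P)$ span an ideal $I_h$ of $L$. By Lemma \ref{l:fpf}, $h$ is fixed-point-free on $I_h$ and trivial on $L/I_h$. If $h$ does not centralize $V$, then $V=[V,h]\leq I_h$ by Lemma \ref{l:chief}. In that case $U\leq I_h$, so $h$ does not centralize $U$. The same applies to $W$. Hence $C_K(U)\leq C_K(V)\cap C_K(W)$, and the reverse inclusion is clear.

As $L_{i+1}$ is a sum of modules of the form $[V,W]$, it follows that $L$ has no trivial constituent. The power maps show that every $K$-composition factor of $\gamma_i(P)/\gamma_{i+1}(P)$ occurs in $L_i$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{l:iso}
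Let $V,V'\leq L_1$ and $U\leq L$ be irreducible $K$-submodules such that $C_K(U)=C_K(V)\cap C_K(V')$. Then $V\cong V'$.
\end{lemma}

\begin{proof}
Suppose not. The subgroup $KP/P$ is normal in $G/P$, and $V$, $V'$ are isomorphic to restrictions of $G/P$-modules. So their homogeneous components in $L_1$ are $G$-invariant, as are all the other components. Choosing an irreducible $G$-quotient of each of these two components, we find $Y\trianglelefteq G$ such that $P/Y$ is a direct product of two minimal normal subgroups of $G/Y$, which we identify with $V$ and $V'$. By Lemma \ref{l:chief}, the group induced by $G$ on $P/Y$ is the group induced by $K$, namely $K_U$. Every $(v,v')$ with $v,v'\neq0$ is a normal generator of $P/Y$, so
$$(|V|-1)(|V'|-1)\leq 2|K_U|.$$
By Lemma \ref{l:chief} this fails for $p=2,5,7$. Hence $p=3$. If $K_U\cong C_2$, then $V\cong V'$. So $K_U\cong Q_8$. Since this group is faithful on $V\oplus V'$, the inequality allows us to assume that $|V|=9$ and $|V'|=3$.

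The kernel of $Q_8$ on $V'$ is cyclic of order $4$. Let $h\in KY/Y$ induce a generator $i$ of this kernel, and let $w$ be a nontrivial element of $V'$. In $G/Y$ the elements $h$ and $w$ commute and have coprime orders, so $\langle hw\rangle=\langle hw^{-1}\rangle$. Therefore some $g\in G/Y$ satisfies
$$(h^g,w^g)=(h,w^{-1})\qquad\text{or}\qquad(h^g,w^g)=(h^{-1},w).$$
Both are impossible, because in $Q_8$ the centralizer of $i$ and the stabilizer of $w$ are both equal to $\langle i\rangle$.
\end{proof}

\begin{lemma}\label{l:class}
The group $P$ has class at most $2$, and it is abelian if $p\in\{3,5\}$.
\end{lemma}

\begin{proof}
Let $V',V''\leq L_1$ and $W\leq[V',V'']$ be irreducible. By Lemmas \ref{l:bracket} and \ref{l:iso}, we have $V'\cong V''$ and $C_K(W)=C_K(V')$. If $|K_{V'}|$ were even, some element of $K$ would act as $-1\neq1$ on $V'$ and on $V''$, and so trivially on $W$. Hence $K_{V'}\cong C_3$ and $p\in\{2,7\}$. For $p\in\{3,5\}$ this shows that $L_2=0$, so $P$ is abelian.

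Suppose that $L_3\neq0$. Then we may choose $V',V'',W$ as above and an irreducible $V\leq L_1$ with $[V,W]\neq0$. An irreducible $U\leq[V,W]$ has $C_K(U)=C_K(V)\cap C_K(V')$, so $V\cong V'$ by Lemma \ref{l:iso}. Let $h\in K$ be a $3$-element that does not centralize $V$. By (c), $h^3$ is a $p'$-element of $F(G)$, so it centralizes $P$. Thus $h$ induces a fixed-point-free automorphism of order $3$ on $[P,h]$. A finite group with such an automorphism has class at most $2$ (see \cite{Neumann}). But $V$, $V'$ and $V''$ lie in the image of $[P,h]$, so $[V,[V',V'']]=0$, a contradiction. Hence $L_3=0$ and $\gamma_3(P)=1$.
\end{proof}

\begin{lemma}\label{l:exp57}
If $p\in\{5,7\}$, then $P$ is the Sylow $p$-subgroup of $G$ and $P^p=1$.
\end{lemma}

\begin{proof}
The $p$-group $G/KP$ is trivial by (b), which proves the first assertion. Suppose that $P^p\neq1$. Passing to a quotient, we may assume that $P^p$ is a minimal normal subgroup of $G$. Then it has order $p$ and is central in $P$. As $P$ has class at most $2$, it follows that $(P')^p=1$, that $L_2=P'$, and that $x\mapsto x^p$ induces a $K$-epimorphism $L_1\to P^p$. Choose an irreducible $V\leq L_1$ outside the kernel, so that $V\cong P^p$, and let $x\in P$ represent a generator of $V$.

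The element $x$ has order $p^2$, and $x^g=x^{\pm(1+p)}$ for some $g\in G$. The $p$-part $u$ of $g$ lies in $P$, and $[x,u]$ generates $P^p$. So $P^p\leq[V,L_1]$, and therefore $V\cong P^p\cong V\otimes V'$ for some irreducible $V'\leq L_1$. All these modules have dimension $1$, so $V'$ is trivial. This is a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:structure}.}
For finite $G$, parts (i) and (ii) follow from Lemmas \ref{l:class} and \ref{l:exp57}. By Lemma \ref{l:bracket} the chief factors below $R$ are noncentral, while those above $R$ are central. By a theorem of P. Hall, a system normalizer of a finite solvable group covers the central chief factors and avoids the others (see \cite[Section 9.2]{Robinson}). So every system normalizer of $G$ is a complement to $R$.

Now let $G$ be profinite. The image of $R$ in a finite quotient of $G$ is the nilpotent residual of that quotient, so (i) and (ii) hold. Epimorphisms map system normalizers onto system normalizers, so by compactness we can choose system normalizers compatibly in all finite quotients of $G$. Their inverse limit is a complement to $R$. It is a pronilpotent quotient of $G$, and (iii) follows from (a) and (b). $\square$

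\section{The proofs of Theorem \ref{t:lf} and its corollary}\label{s:lf}

We write $e_p$ for the $p$-part of a positive integer $e$.

\begin{lemma}\label{l:exponent}
Let $A$ be an abelian closed normal subgroup of a profinite MP group $G$. If $G/A$ is torsion, then so is $A$. If $G/A$ has finite exponent $e$, then the exponent of the Sylow $p$-subgroup of $A$ divides $4e_2$ for $p=2$, and divides $pe_p$ for odd $p$.
\end{lemma}

\begin{proof}
Let $a$ lie in the Sylow $p$-subgroup of $A$. Put $r=5$ if $p=2$, and $r=1+p$ otherwise. The elements $a$ and $a^r$ generate the same closed subgroup, so $a^g=a^{\pm r}$ for some $g\in G$. If $n\geq1$ and $g^n\in A$, then $a^{(\pm r)^n-1}=1$. The $p$-part of the nonzero integer $(\pm r)^n-1$ divides $4n_2$ if $p=2$, and divides $pn_p$ otherwise. Both assertions follow, as $A$ has at most four nontrivial Sylow subgroups.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:lf}.}
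Suppose that $G/N^{(i)}$ is locally finite. By Lemma \ref{l:exponent} the abelian group $N^{(i)}/N^{(i+1)}$ is torsion, and hence locally finite. Local finiteness is preserved by extensions (see \cite[Section 14.3]{Robinson}), so $G/N^{(i+1)}$ is locally finite. Part (i) follows by induction.

For (ii), local finiteness is the case $N=G$ of (i). If $G/G^{(i)}$ has exponent $e$, then by Lemma \ref{l:exponent} the $2$-part and the $3$-part of the exponent of $G/G^{(i+1)}$ divide $4e_2^2$ and $3e_3^2$. By induction, those of the exponent of $G$ divide $4^{2^\ell-1}$ and $3^{2^\ell-1}$. The primes $5$ and $7$ are covered by Theorem \ref{t:structure}(ii). $\square$

\noindent\textit{Proof of Corollary \ref{c:reduction}.}
The two quotients are the groups $S$ and $T$ of Theorem \ref{t:structure}. If they are locally finite, then so is $G/R\cong S\times T$, and Theorem \ref{t:lf}(i) applies with $N=R$. The converse is clear. $\square$

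\section{The proof of Theorem \ref{t:main}}\label{s:main}

We first treat $p$-groups. The idea is that the index of $\langle x\rangle^G$ controls the order of $x$, which in turn controls the derived length of $\langle x\rangle^G$. The proof of part (ii) below uses the classical calculation for splitting automorphisms of order $2$ and $3$.

\begin{lemma}\label{l:closure}
Let $G$ be a finite MP $p$-group with $p\in\{2,3\}$. Let $x\in G$ have order $p^k>1$, and put $N=\langle x\rangle^G$. Then
\begin{enumerate}[(i)]
\item $|C_G(x)|\leq p^2|G:N|$;
\item $N$ has derived length at most $3k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $M=N^p[N,G]$ has index $p$ in $N$ and contains every normal subgroup of $G$ properly contained in $N$. So all elements of $N\setminus M$ are normal generators of $N$, and each is conjugate to $x$ or $x^{-1}$. Hence $|N|/2\leq2|x^G|$, which gives (i).

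For (ii), the series formed by the subgroups $\langle x^{p^i}\rangle^G$ reduces us to the case $k=1$. Then all elements of $N\setminus M$ have order $p$. If $p=2$, then $x$ inverts every element of $M$, so $M$ is abelian. Let $p=3$, $a\in M$ and $y\in N\setminus M$. The relations $y^3=(ay^{-1})^3=(a^{-1}y^{-1})^3=1$ give
\begin{equation}\label{e:three}
a\,a^y a^{y^2}=1=a^{y^2}a^y a,\qquad\text{and so}\qquad [a,a^y]=1.
\end{equation}
For $b\in M$, it follows that $a$ commutes with $(a^{bx}a^{bx^2})^{-1}=a^b$. So $M$ is a $2$-Engel group. By Levi's theorem it has class at most $3$ (see \cite[Section 12.3]{Robinson}), and hence is metabelian. In both cases $N$ has derived length at most $3$.
\end{proof}

We combine this with the count of Jordan blocks that is standard in the study of $p$-automorphisms with few fixed points (see \cite{Khukhro}).

\begin{prop}\label{p:pgroup}
Let $p\in\{2,3\}$. A finite $d$-generated MP $p$-group $G$ satisfies $2+\log_p|G|\leq\tau(d)$.
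\end{prop}

\begin{proof}
We use induction on $d$, the case $G=1$ being clear. Let $x\neq1$ be one of $d$ generators of $G$. Put $N=\langle x\rangle^G$ and $m=2+\log_p|G:N|$. As $G/N$ is $(d-1)$-generated, $m\leq\tau(d-1)$. By Lemma \ref{l:closure} we have $|C_G(x)|\leq p^m$. So $x$ has order at most $p^m$, and $N^{(3m)}=1$.

Let $p^{n_i}$ be the exponent of $G/N^{(i)}$. By Lemma \ref{l:exponent} the factor $N^{(i)}/N^{(i+1)}$ has exponent at most $p^{n_i+2}$. Hence $n_{i+1}+2\leq2(n_i+2)$, and so $n_i+2\leq2^im$. Refining the derived series by power subgroups, we obtain a $G$-invariant series of $N$ with at most
$$\sum_{i=0}^{3m-1}2^im=(8^m-1)m$$
factors, all elementary abelian.

Let $V=X/Y$ be one of these factors. Then
$$|C_V(x)|\leq|C_{G/Y}(xY)|\leq|C_G(x)|\leq p^m,$$
so $x$ has at most $m$ Jordan blocks on $V$. Each block has size at most the order of $x$, so $\dim V\leq m3^m$. Therefore
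$$2+\log_p|G|\leq m+(8^m-1)m^23^m\leq m^224^m\leq100^m\leq\tau(d),$$
as required.
\end{proof}

It remains to control extensions by abelian normal subgroups. For a finite group $G$ put $\mu(G)=2+\log_2|G|$. The first step below is a count of defining relations of the kind used by Mann \cite{Mann}.

\begin{lemma}\label{l:abelian}
Let $G$ be a finite $d$-generated MP group with $d\geq1$, and let $A$ be an abelian normal subgroup. Then $6d\,\mu(G)\leq\bigl(6d\,\mu(G/A)\bigr)^2$.
\end{lemma}

\begin{proof}
Let $G=\langle x_1,\dots,x_d\rangle$ and $n=\log_2|G:A|$. We first show that $A$ is the normal closure of at most $d+(d+2)n$ elements.

Let $X/Y$ be a chief factor of order $p^s$, so that $s\leq2$, and suppose that $X$ is the normal closure of $z_1,\dots,z_r$. Let $y_1,\dots,y_s$ represent a basis of $X/Y$. Multiply each $z_j$ and each $y_i^{x_k}$ by a word in $y_1,\dots,y_s$ so that the product lies in $Y$. Let $Y_0\leq Y$ be the normal closure of these $r+ds$ products, of the elements $y_i^p$, and of $[y_1,y_2]$ if $s=2$. Modulo $Y_0$, the $y_i$ generate a normal subgroup of order at most $p^s$ that contains every $z_j$. Thus $|X:Y_0|\leq p^s$ and $Y_0=Y$. So $Y$ is the normal closure of at most $r+(d+2)s$ elements. Descending a chief series from $G$ to $A$ proves the claim.

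Next let $a\in A$ and $B=\langle a\rangle^G$, and let $\nu$ be the number of generators of the cyclic $\mathbb{Z}G$-module $B$. By the Magnus Property, $\nu\leq2|a^G|\leq2^{n+1}$.

We claim that $|B|\leq2\nu^2$. An element generates $B$ if and only if it does so modulo the radical, so for this purpose we may assume that $B$ is semisimple. Both $|B|$ and $\nu$ are then products over the homogeneous components. Consider a component $W^k$, where $W$ is simple of dimension $s$ over its endomorphism field $\mathbb{F}_q$. Its generators are the linearly independent $k$-tuples in $W$, so $k\leq s$ and their number is $\prod_{i<k}(q^s-q^i)$. Each factor is an integer not less than $|W|/2$, so its square is at least $|W|$ unless $|W|=2$. There is only one simple module of order $2$, and for it $k\leq1$. The claim follows.

Thus $\log_2|B|\leq2n+3$. Since $d+(d+2)n\leq3d(n+1)$, we conclude that
$$\mu(G)\leq n+2+3d(n+1)(2n+3)\leq6d(n+2)^2=6d\,\mu(G/A)^2.$$
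Multiplying by $6d$ gives the lemma.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:main}.}
Write $G=R\rtimes(S\times T)$ as in Theorem \ref{t:structure}. If $G/G'$ is $d$-generated, then so are $S$ and $T$. Applying Proposition \ref{p:pgroup} to their finite quotients gives $|G:R|\leq6^{\tau(d)-2}$. Part (ii) now follows from Theorems \ref{t:structure}(i) and \ref{t:lf}(i).

For (i) it suffices to bound the finite quotients of $G$, so we may assume that $G$ is finite. We have $\mu(G/R)\leq3\tau(d)$. The groups $R/R'$ and $R'$ are abelian, so two applications of Lemma \ref{l:abelian} give $\mu(G)\leq(18d\,\tau(d))^4$. As $\tau(d)\geq\max\{d,10^4\}$, this is at most $100^{\tau(d)}=\tau(d+1)$. Hence $|G|\leq2^{\tau(d+1)}\leq\tau(d+2)$. $\square$

\section{The proof of Theorem \ref{t:poly}}\label{s:poly}

The examples in this section and the next are verified by the following criterion. Groups in which the sets $\{[x,g]:g\in G\}$ are subgroups are called flat; their relation to CM-groups is studied in \cite{BL}.

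\begin{lemma}\label{l:flat}
Let $G$ be a finite $p$-group such that, for every $x\in G$, the set $x^{-1}x^G=\{[x,g]:g\in G\}$ is a subgroup containing $x^p$. If $p=2$ then $G$ is SMP, and if $p=3$ then $G$ is MP.
\end{lemma}

\begin{proof}
Let $x\neq1$ and $N=\langle x\rangle^G$. The subgroup in question is the normal subgroup $[x,G]$, which has index $p$ in $N=\langle x\rangle[x,G]$. A normal generator of $N$ lies outside $[x,G]$. So it lies in $x[x,G]=x^G$ if $p=2$, and in $x^G\cup(x^{-1})^G$ if $p=3$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:poly}.}
For the upper bounds we may assume that $G$ is finite. A finite cyclic MP group has at most two generators, and so has order at most $6$. Thus $|G:G'|\leq6^d$ and $6d\,\mu(G/G')\leq(6d)^2$. Applying Lemma \ref{l:abelian} along the derived series gives $6d\,\mu(G)\leq(6d)^{2^\ell}$. This proves the first assertion, and the case $\ell=2$ is the upper bound for $f(d)$.

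For the lower bound let $G$ be the free $d$-generated group of exponent $3$. By \cite{LW} it has class at most $3$, so it is metabelian, and its order is
$$3^{d+\binom d2+\binom d3}=3^{(d^3+5d)/6}.$$
We show that $G$ is MP. Let $x\in G$ and $N=\langle x\rangle^G$. Now \eqref{e:three} holds for all $a,y\in G$. So $N$ is elementary abelian, and $1+g+g^{-1}=0$ in $\mathrm{End}(N)$ for every $g\in G$. Let $g,h\in G$ act as $1+\alpha$ and $1+\beta$. The relations for $g$ and $h$ give $\alpha^2=\beta^2=0$, and the relation for $gh$ then gives $\alpha\beta+\beta\alpha=0$. Hence $h^{-1}gh^{-1}$ acts as
$$(1-\beta)(1+\alpha)(1-\beta)=1+\alpha+\beta.$$
This means that $[x,g][x,h]=[x,h^{-1}gh^{-1}]$, so Lemma \ref{l:flat} applies. $\square$

\section{The proof of Theorem \ref{t:example}}\label{s:example}

We start with a quotient $H$ of the group of principal units of a local division algebra of degree $4$. We then adjoin automorphisms which enlarge its conjugacy classes to cosets.

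Let $k=\mathbb{F}_{16}$, let $\sigma(a)=a^2$, and let $\Tr\colon k\to\mathbb{F}_2$ be the trace. Let $\Lambda=k[t;\sigma]/(t^5)$, where $ta=\sigma(a)t$, and put $U_i=1+t^i\Lambda$. For $x=1+at^i+\cdots$ and $y=1+bt^j+\cdots$ we have
\begin{equation}\label{e:leading}
[x,y]=1+\bigl(a\sigma^i(b)+b\sigma^j(a)\bigr)t^{i+j}+\cdots,\qquad
x^2=1+a\sigma^i(a)t^{2i}+\cdots.
\end{equation}
Fix $\lambda\in k\setminus\mathbb{F}_4$ and define
$$H=U_1/\{1+ct^4:\Tr(\lambda c)=0\}.$$
Let $H_i$ be the image of $U_i$ in $H$. Then $|H|=2^{13}$, and $H_4=\langle z\rangle$ is central of order $2$. The groups $H_2/H_4$ and $H_3$ are elementary abelian, and $[H_2,H_3]=1$. For $i\leq3$ we identify $H_i/H_{i+1}$ with $k$ by means of the coefficient of $t^i$.

\begin{lemma}\label{l:H}
The following assertions hold.
\begin{enumerate}[(i)]
\item The commutator pairings $\beta\colon H/H_2\times H_3/H_4\to H_4\cong\mathbb{F}_2$ and $H_2/H_3\times H_2/H_3\to H_4$ are nondegenerate.
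\item If $h\in H\setminus H_2$, then $h^2\notin H_3$, and $h^2\equiv[h,h']\pmod{H_3}$ for some $h'\in H$.
\item If $h\in H\setminus H_2$, then $[[h,y],h]=z$ for some $y\in H_2$.
\item $H''=H_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:leading} and the $\sigma$-invariance of the trace, the two pairings are
$$\Tr\bigl((\lambda+\sigma^3(\lambda))\sigma^3(a)b\bigr)\qquad\text{and}\qquad\Tr\bigl((\lambda+\sigma^2(\lambda))\sigma^2(a)b\bigr).$$
They are nondegenerate because $\lambda\notin\mathbb{F}_4$. This proves (i).

Let $h$ have image $a\neq0$ in $H/H_2$. Then $h^2$ has image $a^3\neq0$ in $H_2/H_3$. Take $\omega\in\mathbb{F}_4$ with $\omega^2+\omega=1$, and let $h'$ have image $a\omega$. Then $[h,h']$ has image $a^3(\omega^2+\omega)=a^3$, which proves (ii).

By (i) and (ii) there is $y\in H_2$ with $[h^2,y]=z$. As $[h,y]$ lies in the elementary abelian group $H_3$, we have $[h^2,y]=[h,y]^h[h,y]=[[h,y],h]$. This proves (iii).

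The nonzero cubes in $k$ are the fifth roots of unity, and they span $k$ over $\mathbb{F}_2$. So $H'H_3=H_2$ by the proof of (ii), and (iv) follows from (i).
\end{proof}

For a quadratic form $q$ on the $\mathbb{F}_2$-space $k$, let $B_q(a,a')=q(a+a')+q(a)+q(a')$. Choose coordinates $\xi_1,\dots,\xi_4$ on $k$, and let $Q$ be the space of quadratic forms spanned by the six products $\xi_i\xi_j$ with $i<j$. Every alternating form on $k$ equals $B_q$ for some $q\in Q$. By Lemma \ref{l:H}(i) there is a unique linear map $\alpha_q\colon k\to k$ such that
$$\beta(a',\alpha_q(a))=B_q(a,a')\qquad\text{for all }a,a'\in k.$$
Let $s\colon k\to H_3$ be the homomorphism sending $b$ to the image of $1+bt^3$. For $h\in H$ with image $a$ in $H/H_2$, put
$$h^q=h\,s(\alpha_q(a))\,z^{q(a)}.$$
If $h'$ has image $a'$, then moving $s(\alpha_q(a))$ past $h'$ produces the factor $z^{B_q(a,a')}$. Hence $h^q(h')^q=(hh')^q$. This map fixes $H_2$ pointwise, and $(h^q)^{q'}=h^{q+q'}$. So $Q$ acts on $H$ by automorphisms.

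Let $Q^*$ be the dual space of $Q$. Extend the action to $H\times Q^*$ by setting $\varphi^q=\varphi z^{\varphi(q)}$ for $\varphi\in Q^*$, and define
$$G=(H\times Q^*)\rtimes Q.$$

\noindent\textit{Proof of Theorem \ref{t:example}.}
We have $|G|=2^{25}$ and $H'\leq G'\leq H_2$. So $G''=H_4$ by Lemma \ref{l:H}(iv), and $G$ has derived length $3$.

Put $M=H_2Q^*Q$. By construction $M/H_4$ is elementary abelian, $z$ is central in $G$, and
$$[M,G]\leq H_3,\qquad [H_3,G]\leq H_4,\qquad [M,H_3]=1.$$
The commutator form on $M/H_3$ with values in $H_4$ is the orthogonal sum of the form on $H_2/H_3$ and the natural alternating form on $Q^*\oplus Q$. It is therefore nondegenerate. Also $G/H_3\cong H/H_3\times Q^*\times Q$ has class $2$.

We check the hypothesis of Lemma \ref{l:flat} for each $x\in G$. It is clear if $x\in H_4$.

Suppose that $x\in M\setminus H_4$. Then $[x,g]=z$ for some $g$: we can take $g\in M$ if $x\notin H_3$, and $g\in H$ if $x\in H_3$. So $x^{-1}x^G$ is a union of cosets of $H_4$, and it contains $x^2\in H_4$. Since $H_3/H_4$ is central in $G/H_4$, the map $g\mapsto[x,g]H_4$ is a homomorphism. Hence $x^{-1}x^G$ is a subgroup.

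Suppose finally that $x\notin M$. Write $x=hm$ with $h\in H\setminus H_2$ and $m\in Q^*Q$, and let $a\neq0$ be the image of $h$ in $H/H_2$. By Lemma \ref{l:H}(i) we have $[x,g]=z$ for some $g\in H_3$, so again $x^G$ is a union of cosets of $H_4$. Consider the homomorphism
$$M\to H_3/H_4,\qquad g\mapsto[x,g]H_4=[h,g]H_4.$$
It sends $q\in Q$ to $\alpha_q(a)$. As $q$ varies, $B_q(a,\cdot)$ runs through all linear forms vanishing at $a$. So the image contains the hyperplane $\{b:\beta(a,b)=0\}$. By Lemma \ref{l:H}(iii) it also contains an element outside this hyperplane, and so the homomorphism is surjective.

It follows that $xH_3\subseteq x^G$. Thus $x^{-1}x^G$ is the full preimage of the corresponding set in $G/H_3$. That set is a subgroup because $G/H_3$ has class $2$, and it contains $x^2H_3=h^2H_3$ by Lemma \ref{l:H}(ii).

By Lemma \ref{l:flat}, the group $G$ is SMP. $\square$

\begin{thebibliography}{99}

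\bibitem{BL} S. T. Burkett, M. L. Lewis. GVZ-groups, flat groups, and CM-groups. arXiv:1909.05841.

\bibitem{GM} M. Garonzi, C. Marion. On finite groups with the Magnus Property. Bulletin of the London Mathematical Society (2024). arXiv:2310.19575.

\bibitem{JN} A. Jaikin-Zapirain, N. Nikolov. An infinite compact Hausdorff group has uncountably many conjugacy classes. Proceedings of the American Mathematical Society \textbf{147} (2019), 4083--4089.

\bibitem{Khukhro} E. I. Khukhro. $p$-Automorphisms of finite $p$-groups. London Mathematical Society Lecture Note Series \textbf{246}, Cambridge University Press, 1998.

\bibitem{Kourovka} E. I. Khukhro, V. D. Mazurov (editors). Unsolved problems in group theory. The Kourovka Notebook. arXiv:1401.0300.

\bibitem{KMP} B. Klopsch, L. Mendon\c{c}a, J. M. Petschick. Free polynilpotent groups and the Magnus property. Forum Mathematicum \textbf{35} (2023), 573--590.

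\bibitem{LW} F. Levi, B. L. van der Waerden. \"Uber eine besondere Klasse von Gruppen. Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg \textbf{9} (1933), 154--158.

\bibitem{Magnus30} W. Magnus. \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz). Journal f\"ur die Reine und Angewandte Mathematik \textbf{163} (1930), 141--165.

\bibitem{Mann} A. Mann. Enumerating finite groups and their defining relations. Journal of Group Theory \textbf{1} (1998), 59--64.

\bibitem{MZ} C. Marion, P. Zalesskii. On profinite groups with the Magnus Property. arXiv:2412.08470.

\bibitem{Neumann} B. H. Neumann. Groups with automorphisms that leave only the neutral element fixed. Archiv der Mathematik \textbf{7} (1956), 1--5.

\bibitem{Robinson} D. J. S. Robinson. A course in the theory of groups. Second edition, Springer-Verlag, New York, 1996.

\end{thebibliography}
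\end{document}
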